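\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\corr}{corr.deg}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{A Lefschetz theorem for rational maps and correspondences of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
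\maketitle

\section*{Introduction}

This paper shows that the low degree rational maps of a smooth complete intersection $X\subset Y$ of large degree all come from $Y$. The target is arbitrary, and $X$ need not be general. We work over $\C$.

Maps to projective space are well understood. M.~Noether showed that the pencils of least degree on a smooth plane curve are projections. Levinson, Stapleton and Ullery \cite[Thm.~A]{LSU} proved that on any smooth divisor $X\subset Y$ of large degree, the maps $X\dra\P^n$ of least degree are restrictions of fibrations of $Y$ in curves. Their argument, like those of \cite{BDELU,CCZ}, uses the Cayley--Bacharach condition on the fibers. This condition holds because the target has no holomorphic $n$-forms, and it fails as soon as the target has one. We show that the extension principle survives without it.

Fix smooth projective varieties $Y\subset\P^N$ and $Y'\subset\P^{N'}$ with hyperplane classes $H$ and $H'$, and fix an integer $\Lambda\ge1$. All constants depend only on these data. A \emph{complete intersection of size $d$} in $Y$, where $d$ is a positive integer, is a smooth irreducible complete intersection
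\[
X=D_1\cap\dots\cap D_r\subset Y
\]
of dimension $n\ge1$ and codimension $r\ge1$, such that each $D_i-dH$ is nef and each $\Lambda dH-D_i$ is globally generated. The divisors considered in \cite{LSU} are of this kind.

\begin{maintheorem}\label{A}
There are constants $c,C>0$ with the following property. Let $X\subset Y$ be a complete intersection of size $d$, and let $f\colon X\dra V$ be a dominant, generically finite map of degree $k\le cd$ to any variety. Then there is a generically finite map
\[
\psi\colon Y\dra \widetilde V\qquad\text{with}\qquad\deg\psi=k,
\]
given by sections of $eH$ for some $e\le Ck$, whose restriction to $X$ is birationally equivalent to $f$.
\end{maintheorem}

We deduce this from a statement about correspondences. A \emph{correspondence of degrees $(a,b)$} between two varieties is an irreducible subvariety of their product which is generically finite of degree $a\ge1$ over the first and of degree $b\ge1$ over the second.

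\begin{maintheorem}\label{B}
There is a constant $c>0$ with the following property. Let $X\subset Y$ and $X'\subset Y'$ be complete intersections of sizes $d$ and $d'$. Every correspondence between $X$ and $X'$ of degrees $(a,b)$ with
\[
a\le cd'\qquad\text{and}\qquad b\le cd
\]
is contained in a correspondence between $Y$ and $Y'$ of the same degrees $(a,b)$.
\end{maintheorem}

The linear order of these bounds is optimal (Example~\ref{sharp}). Lazarsfeld and Martin \cite{LM} define $\corr(X,X')$ as the least value of $ab$. They show by Hodge theory that it grows like $dd'$ for \emph{very general} divisors. For pairs of the same size and codimension, Theorem~\ref{B} gives a quadratic lower bound without any generality, and shows that all exceptions come from the ambient varieties (Corollary~\ref{corr}).

For maps between two complete intersections, no bound on the degree of the map is needed.

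\begin{maintheorem}\label{C}
There are constants $d_0,C>0$ with the following property. Let $X\subset Y$ and $X'\subset Y'$ be complete intersections of the same dimension and of sizes $d,d'\ge d_0$. Every dominant map $X\dra X'$ is the restriction of a dominant map $Y\dra Y'$ given by sections of $eH$ for some $e\le Cd/d'$.
\end{maintheorem}

For instance, a smooth hypersurface section of large degree of a surface $Y'$ can be covered by a smooth plane curve only if $Y'$ is rational.

Several extension theorems precede these. Sommese \cite{Som} extends morphisms of relative dimension at least two from ample divisors. Serrano \cite{Ser} and Paoletti \cite{Pao} extend pencils, and Litt \cite{Litt} extends morphisms under positivity or dimension hypotheses on the target. Morphisms between hypersurfaces of dimension at least three are given by polynomials by the Grothendieck--Lefschetz theorem, and were studied by Sheppard \cite{She}. Lee and Pirola \cite{LP} treat the rational images of a very general surface in $\P^3$.

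Our method is to lift Chow forms. A correspondence assigns $a$ points to a general point of $X$, and we encode them as a product of $a$ linear forms. We show that the coefficients of this product can be taken to be sections of $sH$, with $s$ a small fraction of $d$. They then lift to $Y$. Brill's equations for products of linear forms have degree $a+1$ \cite[Ch.~4]{GKZ}, which is too large for them to lift as well. However, for squarefree forms there is a classical criterion which is \emph{cubic} in the coefficients for every $a$ (compare Gaeta's covariant \cite{Bri}). This is what gives the linear range.

The constant $c$ is small, so Theorem~\ref{A} stops short of the degree of irrationality. It does not contain \cite[Thm.~A]{LSU}, and it gives no new value of that invariant (see Question~\ref{question}).

Section 1 introduces the height of a correspondence and bounds it. Section 2 collects the facts we need about Chow forms. Theorem~\ref{B} is proved in \S3, and Theorems~\ref{A} and~\ref{C} in \S4.

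\section{Heights of correspondences}

Throughout, $X\subset Y$ and $X'\subset Y'$ are complete intersections of dimension $n$ and of sizes $d$ and $d'$, and $r$ is the codimension of $X$. Degrees are taken with respect to $H$ and $H'$. Constants are chosen so that each statement also holds with the two sides exchanged. For a divisor $E$ on $Y$, set
\[
\nu(E):=\frac{E\cdot X\cdot H^{n-1}}{\deg X}.
\]

\begin{lemma}[Elementary properties]\label{elem}
There are constants $C_0,C_1,d_0\ge1$ such that the following hold.
\begin{enumerate}
\item The restriction $H^0(Y,sH)\to H^0(X,sH)$ is bijective for $0\le s<d$.
\item We have $d^r\le\deg X\le C_0d^r$. If $E$ is effective, then $d^r\deg E\le\nu(E)\deg X$, and hence $\deg E\le C_0\nu(E)$.
\item If $E$ is effective, then $\nu(E)\ge d\cdot\mult_XE$.
\item If $E$ is effective of degree $e$, then $H^0(Y,eH-E)\ne0$.
\item If $d\ge d_0$, then $K_X-\frac d2H$ and $C_1dH-K_X-(n-1)H$ are nef on $X$.
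\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $I$, the divisor $\sum_{i\in I}D_i-sH$ is ample. Since $r<\dim Y$, (1) follows from the Koszul resolution and Kodaira vanishing. Part (2) holds because $D_i-dH$ and $\Lambda dH-D_i$ are nef.

If $E$ has multiplicity $\mu$ along $X$, its leading term is a nonzero section of
\[
\Oc(E)\otimes I_X^\mu/I_X^{\mu+1}=\bigoplus_{\mu_1+\dots+\mu_r=\mu}\Oc_X\Big(E-\sum\mu_iD_i\Big).
\]
This gives (3). For (4), a finite linear projection $\pi\colon Y\to\P^{\dim Y}$ satisfies $E\le\pi^*\pi_*E\sim eH$. Part (5) follows from adjunction.
\end{proof}

\begin{definition}
Let $Z$ be a correspondence between $X$ and $X'$. Let $\widetilde Z$ be a resolution of $Z$, with projections $p\colon\widetilde Z\to X$ and $q\colon\widetilde Z\to X'$. The \emph{Chow class} and the \emph{height} of $Z$ over $X$ are
\[
G:=p_*q^*H',\qquad h(Z):=\frac{G\cdot H^{n-1}}{\deg X}.
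\]
\end{definition}

The positivity of $K_{X'}$ forces correspondences of small degree to have small height.

\begin{lemma}\label{height}
If $d,d'\ge d_0$ and $Z$ has degree $a\le d'/8$ over $X$, then
\[
h(Z)\le4C_1\,a\,d/d'.
\]
\end{lemma}

\begin{proof}
Let $B\subset X$ be a general linear section of dimension one. By Bertini's theorem $\Gamma:=p^{-1}(B)$ is a smooth irreducible curve, and it maps birationally onto its image in $B\times X'$. Put $\tau:=q^*H'\cdot\Gamma=h(Z)\deg X$.

A general ratio of linear forms on $\P^{N'}$ has degree $\tau$ on $\Gamma$ and generates $\C(\Gamma)$ over $\C(B)$. Castelnuovo's inequality \cite[Thm.~3.11.3]{Sti} therefore reads $g(\Gamma)\le a\,g(B)+(a-1)(\tau-1)$. With Lemma~\ref{elem}(5) this gives
\[
2g(\Gamma)-2\le a\big(2g(B)-2\big)+2(a-1)\tau\le aC_1d\deg X+2a\tau .
\]
On the other hand, $K_{\widetilde Z}-q^*K_{X'}$ is effective and $\Gamma$ passes through a general point. Thus
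\[
2g(\Gamma)-2=\big(K_{\widetilde Z}+(n-1)p^*H\big)\cdot\Gamma\ge q^*K_{X'}\cdot\Gamma\ge d'\tau/2.
\]
Since $2a\le d'/4$, the lemma follows.
\end{proof}

\begin{example}
Let $A$ be ample on $Y$ with $H=vA$, and let $E$ be any divisor. For $m\gg0$, every smooth $X\in|mA+E|$ has size $\lfloor m/2v\rfloor$ with $\Lambda=4$. In projective space, a smooth complete intersection whose degrees lie between $d$ and $\Lambda d$ has size $d$.
\end{example}

\begin{example}\label{sharp}
Let $X'\subset\P^2$ be a smooth curve of degree $d$. Let $X\subset\P^3$ be the intersection of the cone over $X'$ with a general surface of degree $d$. The graph of the projection $X\to X'$ has degrees $(1,d)$, but there is no correspondence between $\P^3$ and $\P^2$. So Theorem~\ref{B} fails for $c=1$.
\end{example}

\begin{question}\label{question}
Does Theorem~\ref{A} hold for an arbitrarily large constant $c$, once $d$ is large in terms of $c$? A linear projection $\pi$ of a hypersurface $\{F=0\}$ from an outside point is not a counterexample, since $(\pi,F/x_0^d)$ also has degree $d$.
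\end{question}

\section{Elementary properties of Chow forms}

Let $S$ be a smooth projective variety and let $Z\subset S\times\P^{N'}$ be irreducible and generically finite of degree $a$ over $S$. Write $p,q$ for the projections from a resolution of $Z$. Away from codimension two in $S$, the map $p$ is finite and flat. So we may form the \emph{Chow form}
\[
\Phi_Z(u):=\Nm\big(u_0z_0+\dots+u_{N'}z_{N'}\big)\in H^0(S,p_*q^*H')[u_0,\dots,u_{N'}],
\]
where the $z_i$ are the coordinates of $\P^{N'}$. No divisor of $S$ is a common zero of its coefficients. Over $\overline{\C(S)}$ it is a product of $a$ distinct conjugate linear forms, whose coefficient vectors are the points of the generic fiber of $Z$. In particular it is irreducible over $\C(S)$.

We will use Gauss's lemma in the following form. For a polynomial whose coefficients are rational sections of a line bundle, consider the least order of a coefficient along a given prime divisor. This number is additive in products.

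The next criterion is classical. For $\alpha,\beta\in\C^{N'+1}$, write directional derivatives as subscripts and put
\[
B_{\alpha,\beta}(\Phi):=\Phi_{\alpha\alpha}\Phi_\beta^2-2\Phi_{\alpha\beta}\Phi_\alpha\Phi_\beta+\Phi_{\beta\beta}\Phi_\alpha^2 .
\]

\begin{lemma}\label{split}
Let $K\supset\C$ be a field and let $\Phi\in K[u]$ be a squarefree form.
\begin{enumerate}
\item $\Phi$ is a product of linear forms over $\overline K$ if and only if it divides $B_{\alpha,\beta}(\Phi)$ for all $\alpha,\beta\in\C^{N'+1}$.
\item Suppose $\Phi=\prod_j\langle u,w^{(j)}\rangle$. A form $Q$ vanishes at every $w^{(j)}$ if and only if $\Phi$ divides $Q(\nabla\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a smooth point of the cone $\{\Phi=0\}$, the vector $v=\Phi_\beta\alpha-\Phi_\alpha\beta$ is tangent to the cone, and $B_{\alpha,\beta}(\Phi)$ is the value of the Hessian on $(v,v)$. If this vanishes for all complex $\alpha,\beta$, then it vanishes for all $\alpha,\beta$ over $\overline K$, and these give all tangent vectors. So the condition in (1) says that the Gauss map has zero differential. In characteristic zero this means that every component is a hyperplane.

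For (2), note that $\nabla\Phi$ is a nonzero multiple of $w^{(j)}$ at a general point of the $j$-th hyperplane.
\end{proof}

The Chow class of a correspondence need not come from $Y$. We show that it lies below a small multiple of $H$, by a dimension count in the style of Halphen.

\begin{lemma}\label{small}
For each $0<\delta<1$ there is an $\epsilon>0$ with the following property. Suppose $d\ge2/\delta$ and put $s=\lfloor\delta d\rfloor$. If $Z$ is a correspondence between $X$ and $X'$ with $h(Z)\le\epsilon d$, then $H^0(X,sH-G)\ne0$.
\end{lemma}

\begin{proof}
Take general linear forms $\ell_0,\ell_1$ on $\P^{N'}$. The function $T=\ell_1/\ell_0$ is nonconstant and generates $\C(Z)$ over $\C(X)$. Up to a scalar, its minimal polynomial is
\[
\chi(t)=\Nm(t\ell_0-\ell_1)\in H^0(X,G)[t].
\]
The coefficients of $\chi$ have no common divisor, because $\Nm\ell_0$ and $\Nm\ell_1$ have none. Suppose that some nonzero $\Psi\in H^0(X,sH)[t]$ satisfies $\Psi(T)=0$. By Gauss's lemma the coefficients of $\Psi/\chi$ are sections of $sH-G$, and we are done.

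Suppose there is no such $\Psi$. Choose $\widetilde Z$ so that $T$ is a morphism to $\P^1$, and let $F$ be a general fiber. By Lemma~\ref{elem}(1) and the triviality of $\Oc_F(F)$, for every $\mu\ge0$ we have
\[
(\mu+1)h^0(Y,sH)\le h^0(\widetilde Z,sp^*H+\mu F)\le h^0(\widetilde Z,sp^*H)+\mu\,h^0(F,sp^*H).
\]
Hence $h^0(Y,sH)\le h^0(F,sp^*H)$.

On each component of $F$, the divisor $L=sp^*H$ is free and big. The lower bound for the degree of a nondegenerate variety gives $h^0(L)\le L^{n-1}+n-1\le nL^{n-1}$ there. Since $F\cdot(p^*H)^{n-1}\le h(Z)\deg X$, we obtain
\[
\frac{s^{n+r}}{(n+r)!}\le h^0(Y,sH)\le n\,s^{n-1}h(Z)\deg X\le nC_0\,\epsilon\,s^{n-1}d^{r+1}.
\]
As $s\ge\delta d/2$, this is false when $\epsilon$ is small.
\end{proof}

\section{Extending a correspondence to the ambient varieties}

The proof of Theorem~\ref{B} has three steps.
\begin{itemize}
\item We extend $Z$ to a variety $W$ of degree $a$ over $Y$ (Proposition~\ref{extend}).
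\item We show that the equations of $Z$ of low bidegree also hold on $W$ (Lemma~\ref{vanish}).
\item We deduce that the extensions obtained from the two sides agree.
\end{itemize}

\noindent\textbf{Assumptions.} Choose $\rho\ge3$ such that $Y$ and $Y'$ are cut out by forms of degree at most $\rho$. Choose $\delta>0$ with
\begin{equation}\label{delta}
\rho\delta<1,\qquad 2\delta\Lambda^{\max(\dim Y,\dim Y')}\le1,\qquad16C_1\delta\le1.
\end{equation}
Increase $d_0$ so that $d_0\ge2/\delta$, take $\epsilon$ from Lemma~\ref{small}, and fix
\[
0<c\le\min\{1/8,\ \epsilon/4C_1,\ 1/d_0\}.
\]
Let $Z$ be a correspondence of degrees $(a,b)$ between $X$ and $X'$. Assume $d,d'\ge d_0$ and $a\le cd'$, and put $s=\lfloor\delta d\rfloor$. For now $b$ is arbitrary.

\begin{proposition}\label{extend}
There is an irreducible subvariety $W\subset Y\times Y'$, generically finite of degree $a$ over $Y$, with the following properties. Let $M$ denote its Chow class on $Y$.
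\begin{enumerate}
\item $W$ is finite and \'etale over a neighborhood of the generic point of $X$. Its fiber over that point is the generic point of $Z$.
\item Some section of $sH-M$ does not vanish identically on $X$.
\item $\nu(M)\le2h(Z)\le8C_1\,a\,d/d'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{height} we have $h(Z)\le\epsilon d$. Multiply $\Phi_Z$ by a nonzero section from Lemma~\ref{small} to get $\Phi\in H^0(X,sH)[u]$. By Lemma~\ref{elem}(1), it has a unique lift $\widetilde\Phi\in H^0(Y,sH)[u]$.

\emph{The lift is irreducible.} Let $R$ be the local ring of $Y$ at the generic point of $X$. Choose coordinates so that $z_0$ does not vanish on $Z$. After dividing by the coefficient of $u_0^a$, the form $\widetilde\Phi$ lies in $R[u]$ and is monic in $u_0$. Its reduction is irreducible over $\C(X)$ and $R$ is factorial. So $\widetilde\Phi$ is irreducible over $\C(Y)$, and in particular squarefree.

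\emph{The lift is a Chow form.} Let $P(\Phi)$ be either $B_{\alpha,\beta}(\Phi)$, or $Q(\nabla\Phi)$ for an equation $Q$ of $Y'$ of degree at most $\rho$. The coefficients of $P(\Phi)$ are homogeneous of some degree $j\le\rho$ in those of $\Phi$. By Lemma~\ref{split},
\[
P(\Phi)=\Phi\cdot\Theta
\]
over the generic point of $X$. By Gauss's lemma the coefficients of $\Theta$ are regular sections of $(j-1)sH$. Lift them to $Y$ to get $\widetilde\Theta$.

The coefficients of $P(\widetilde\Phi)-\widetilde\Phi\widetilde\Theta$ are sections of $jsH$ which vanish on $X$. Since $js<d$, they are zero. Applying Lemma~\ref{split} over $\C(Y)$, we find that $\widetilde\Phi$ is a product of linear forms corresponding to $a$ distinct conjugate points of $Y'$. Let $W\subset Y\times Y'$ be their closure.

\emph{Proof of (1).} Write the generic point of $W$ as $(1:w_1:\dots:w_{N'})$. Setting $u=(t,-\gamma_1,\dots,-\gamma_{N'})$ in the monic form above gives a monic equation of degree $a$ over $R$ for $\theta=\sum\gamma_iw_i$. In particular each $w_i$ is integral over $R$.

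For general $\gamma_i\in\C$, the reduction of this equation is the minimal polynomial of a generator of $\C(Z)$ over $\C(X)$. Thus $R[\theta]$ is \'etale of degree $a$ over $R$. It is therefore normal, and it equals $R[w_1,\dots,w_{N'}]$. The linear form $u_0+\sum w_iu_i$ divides $\widetilde\Phi$ over this ring, so its reduction divides $\Phi$. This proves (1).

\emph{Proof of (2).} By Gauss's lemma $\widetilde\Phi=\sigma\cdot\Phi_W$ for some $\sigma\in H^0(Y,sH-M)$. As $\Phi\ne0$, neither factor vanishes identically on $X$.

\emph{Proof of (3).} In the same way,
\begin{equation}\label{beta}
\Phi_W|_X=\beta\cdot\Phi_Z\qquad\text{with}\qquad0\ne\beta\in H^0(X,M-G).
\end{equation}
The divisor $E=\operatorname{div}\beta$ has degree $(\nu(M)-h(Z))\deg X$, and we may assume that $E\ne0$.

Two general linear combinations of the coefficients of $\Phi_W$ cut out a scheme of pure codimension two in $Y$. It contains $E$ and does not contain $X$. Cut it successively by $r-1$ general sections of the globally generated sheaf $I_X(\Lambda dH)$. Before each cut, all components have dimension at least $n$, so none lies in $X$. Each intersection is therefore proper. The result is a complete intersection of dimension $n-1$ which contains $E$ as a subscheme. Hence
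\[
\deg E\le(\Lambda d)^{r-1}M^2\cdot H^{n+r-2}\le(\Lambda d)^{r-1}s\deg M\le\Lambda^{r-1}\delta\,\nu(M)\deg X .
\]
The middle inequality holds because $|M|$ has no fixed component and $sH-M$ is effective. The last is Lemma~\ref{elem}(2). By \eqref{delta} we get $\nu(M)-h(Z)\le\nu(M)/2$, and Lemma~\ref{height} finishes the proof.
\end{proof}

\begin{lemma}\label{vanish}
Let $P$ be a section of $iH\boxtimes jH'$ on $Y\times Y'$ which vanishes on $Z$, where $i,j\ge0$ and
\[
i+8C_1\,j\,d/d'<d.
\]
Then $P$ vanishes on $W$.
\end{lemma}

\begin{proof}
Otherwise the norm of $P|_W$ defines an effective divisor $E\sim aiH+jM$ on $Y$. By Proposition~\ref{extend}(1), the ideal of $X$ generates the ideal of $Z$ in $W$ at the generic point of $Z$. So $\mult_XE\ge a$. Lemma~\ref{elem}(3) and Proposition~\ref{extend}(3) now give
\[
ad\le\nu(E)=ai+j\nu(M)\le a\big(i+8C_1jd/d'\big)<ad,
\]
a contradiction.
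\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The hypotheses force $d,d'\ge1/c\ge d_0$. Apply Proposition~\ref{extend} on both sides. This gives two irreducible subvarieties of $Y\times Y'$ containing $Z$: a variety $W$ of degree $a$ over $Y$, and a variety $W'$ of degree $b$ over $Y'$. We show that $W=W'$.

Put $s'=\lfloor\delta d'\rfloor$. Multiply the Chow form of $W'$ by the section in Proposition~\ref{extend}(2), to get a form
\[
\Phi'(y';v)\in H^0(Y',s'H')[v_0,\dots,v_N]
\]
of degree $b$ in $v$. For each complex skew-symmetric matrix $S$, put
\[
P_S(y,y'):=\Phi'(y';Sy).
\]
This is a section of $bH\boxtimes s'H'$. Over a neighborhood $U'$ of the generic point of $X'$, it equals $\prod_{w\in W'_{y'}}\langle Sy,w\rangle$ up to a unit. Now $\langle Sy,w\rangle=0$ for all $S$ if and only if $y=w$ in $\P^N$. So the $P_S$ cut out $W'$ set-theoretically in $Y\times U'$. In particular they vanish on $Z$.

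By \eqref{delta},
\[
b+8C_1s'd/d'\le(c+\tfrac12)d<d.
\]
So every $P_S$ vanishes on $W$, by Lemma~\ref{vanish}. Since $W$ is irreducible and meets $Y\times U'$, we conclude that $W\subset W'$. The reverse inclusion follows by symmetry.
\end{proof}

\section{Rational maps and correspondence degrees}

A generically finite map is determined by an equivalence relation. We extend each component of the relation and check that the union is again an equivalence relation.

\begin{proof}[Proof of Theorem~\ref{A}]
Take $Y'=Y$ and $X'=X$, and decrease $c$ so that
\begin{equation}\label{csmall}
8C_0C_1(1+8C_1)\,c<1.
\end{equation}
Over a dense open subset of $V$ we may take $f$ to be finite \'etale. Let $Z_1=\Delta_X,Z_2,\dots,Z_l$ be the closures in $X\times X$ of the components of the fiber product of $f$ with itself. These are correspondences of degrees $(a_i,b_i)$ with $\sum a_i=\sum b_i=k$.

Let $W_i\subset Y\times Y$ be the extensions from Proposition~\ref{extend}, with Chow classes $M_i$. They are distinct by part (1) of that proposition, and they dominate both factors by the proof of Theorem~\ref{B}. Applying Lemma~\ref{vanish} to the bilinear equations of the diagonal shows that $W_1=\Delta_Y$.

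Put $M=\sum M_i$ and $\Phi=\prod\Phi_{W_i}$, and let $\psi\colon Y\dra\widetilde V$ be the dominant map given by the coefficients of $\Phi$. There is an open set $U\subset Y$, meeting $X$, such that for $y\in U$ the point $\psi(y)$ is the Chow form of a set $W_y$ of $k$ distinct points. Here $W_y$ is the fiber of $\bigcup W_i$ over $y$, and it contains $y$. For general $x\in X$ we have $W_x=f^{-1}(f(x))$. So $\psi|_X$ and $f$ have the same general fibers, and they are birationally equivalent.

Let $e=\deg M$. By Lemma~\ref{elem}(2) and Proposition~\ref{extend}(3), we have $e\le8C_0C_1k$. By Lemma~\ref{elem}(4) there is a nonzero $\sigma\in H^0(Y,eH-M)$, so $\psi$ is given by sections of $eH$.

It remains to compute $\deg\psi$. If $y,y'\in U$ and $\psi(y')=\psi(y)$, then $y'\in W_{y'}=W_y$. So $\psi$ is generically finite of degree at most $k$. For the converse, let $\varphi_1,\varphi_2$ be two coefficients of $\Phi$ and consider
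\[
\sigma(y)\,\sigma(y')\,\big(\varphi_1(y)\varphi_2(y')-\varphi_2(y)\varphi_1(y')\big).
\]
This section of $eH\boxtimes eH$ vanishes on every $Z_i$, because $\psi|_X$ is constant on the general fibers of $f$. By \eqref{csmall} and Lemma~\ref{vanish}, it vanishes on every $W_i$. The first two factors do not vanish identically on $W_i$. Hence, for general $y$, all $k$ points of $W_y$ have the same image as $y$. Thus $\deg\psi=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $f\colon X\dra X'$ be dominant, and assume $d,d'\ge1/c$. Proposition~\ref{extend} applies to the graph of $f$, with $a=1$. It gives a map $\psi\colon Y\dra Y'$ with $\psi|_X=f$, defined by sections $\varphi_0,\dots,\varphi_{N'}$ of $M$. As above, $\psi$ is given by sections of $eH$, where $e=\deg M\le8C_0C_1d/d'$. We must show that $\psi$ is dominant when $d'$ is large.

Let $B\subset X$ be a general linear section of dimension one, and put $\tau=G\cdot B=h\deg X$, where $h$ is the height of the graph. Since $M\ne0$, Lemma~\ref{elem}(2) and Proposition~\ref{extend}(3) give $1/C_0\le\nu(M)\le2h$. Therefore
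\begin{equation}\label{tau}
\deg X\le2C_0\tau\qquad\text{and}\qquad0\le(M-G)\cdot B\le\tau .
\end{equation}

By \eqref{beta} we have $\varphi_i|_B=\beta z_i$, where the $z_i$ define the morphism $f_B\colon B\to X'$. In terms of the Euler sequence, the codifferential of $\psi$ along $B$ sends a covector $(\gamma_i)$ with $\sum\gamma_iz_i=0$ to $\beta^{-1}\sum\gamma_i\,d\varphi_i$. It is thus a regular map
\[
\psi^*\colon f_B^*\Omega_{Y'}\longrightarrow\Omega_Y|_B\otimes\Oc_B(M-G).
\]
Suppose that its kernel $\mathcal K$ is nonzero. Since $f$ is \'etale at the general point of $B$, the sheaf $\mathcal K$ lies in the pullback of the conormal bundle of $X'$. That is a sum of line bundles of degree at most $-d'\tau$, so $\deg\mathcal K\le-d'\tau$.

Choose $C_2\ge0$ such that $T_Y(C_2H)$ is globally generated and $K_{Y'}+C_2H'$ is nef. By \eqref{tau}, the image of $\psi^*$ has degree at most $(2C_0C_2+1)\tau\dim Y$. Hence
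\[
-C_2\tau\le\deg f_B^*\Omega_{Y'}\le-d'\tau+(2C_0C_2+1)\tau\dim Y,
\]
which bounds $d'$. For larger $d'$ we conclude that $\mathcal K=0$. Then $d\psi$ is surjective at the general point of $B$, and $\psi$ is dominant.
\end{proof}

\begin{corollary}\label{corr}
There is a constant $c'>0$ with the following property. Suppose $X\subset Y$ and $X'\subset Y'$ have the same dimension, codimension and size $d$. Every correspondence between them with $ab\le c'd^2$ is contained in a correspondence between $Y$ and $Y'$ of the same degrees. In particular,
\[
\corr(X,X')\ge\min\{c'd^2,\ \corr(Y,Y')\}.
\]
\end{corollary}

\begin{proof}
By symmetry we may assume $a\le\sqrt{c'}\,d$. For small $c'$, Lemma~\ref{height} gives $h(Z)\le4C_1a$. The Hodge index inequalities for the nef classes $p^*H$ and $q^*H'$ give
\[
b\deg X'=(q^*H')^n\le\frac{\big(q^*H'\cdot(p^*H)^{n-1}\big)^n}{\big((p^*H)^n\big)^{n-1}}\le(4C_1)^n\,a\deg X .
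\]
By Lemma~\ref{elem}(2), $b\le C_0(4C_1)^na$. For small $c'$ both degrees are therefore at most $cd$, and Theorem~\ref{B} applies.
\end{proof}

\end{document}
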